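\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[From circle packings to anti-rational maps]{From circle packings to critically fixed anti-rational maps by quasiconformal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence of Lodge, Luo and Mukherjee between plane graphs, kissing reflection groups and critically fixed anti-rational maps.
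The anti-rational map is built from the circle packing by perturbing the reflections and applying the measurable Riemann mapping theorem once.
Thurston's characterization of rational maps is not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most entries of Sullivan's dictionary \cite{Sul85} between Kleinian groups and rational maps are analogies.
Lodge, Luo and Mukherjee \cite{LLM22} found one that is a bijection. It relates
\begin{itemize}
\item \emph{kissing reflection groups}, whose generators are the reflections in the circles of a finite circle packing (\S\ref{sec:groups}), and
\item \emph{critically fixed anti-rational maps}, the complex conjugates of rational functions which, as self-maps of $\Chat$, fix each of their critical points (\S\ref{sec:maps}).
\end{itemize}
Both are classified by \emph{plane graphs}, that is, finite graphs embedded in $\Chat$.
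An isomorphism of plane graphs is one induced by an orientation preserving homeomorphism of $\Chat$.
A graph is \emph{$2$-connected} if it has at least three vertices and deleting any one vertex leaves a connected graph.
A kissing reflection group is taken together with its unordered set of generating reflections.
Their number is the \emph{rank}, and conjugacies take generators to generators. (The remark in \S\ref{sec:qc} treats groups without this datum.)

\begin{theorem}[{\cite[Theorem 1.1]{LLM22}}]\label{thm:main}
For each $d\geq 2$ there are natural bijections between
\begin{itemize}
\item isomorphism classes of $2$-connected simple plane graphs with $d+1$ vertices,
\item quasiconformal conjugacy classes of kissing reflection groups of rank $d+1$ with connected limit set, and
\item M\"obius conjugacy classes of critically fixed anti-rational maps of degree $d$.
\end{itemize}
If a group $G$ and a map $R$ have the same graph, then there is a homeomorphism from the limit set $\Lambda(G)$ onto the Julia set $\cJ(R)$ that conjugates the Nielsen map of $G$ to $R$.
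\end{theorem}

The graph of $G$ is the contact graph of its packing.
The graph of $R$ is the dual of its \emph{Tischler graph}, which is formed by the fixed internal rays.
The \emph{Nielsen map} acts on each disk of the packing as the reflection in its boundary.

The hard part of the theorem is the existence of a map with a given graph.
In \cite{LLM22} it is deduced from Thurston's characterization of rational maps \cite{DH93}, after obstructions have been excluded with a theorem of Pilgrim and Tan \cite{PT98}.
The purpose of this paper is to show that neither result is needed.
The circle packing, which the group side requires anyway, already supplies the conformal geometry of the map.

\subsection*{The surgery.}
The Nielsen map is anti-conformal and has the right combinatorics.
It is not quasiconformally conjugate to $R$ because the points of tangency are parabolic.
We add a small polynomial to each reflection so that these points become repelling, all with the same multiplier.
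On each gap of the packing we then insert an explicit map which has this multiplier at the cusps and attracts everything else to one critical point.
The result is a quasiregular map whose orbits pass through the non-conformal region a bounded number of times, so it is conjugate to an anti-rational map.

Two other steps also become shorter.
The faces of the Tischler graph are described by a single count: each face contains exactly one of the $d+1$ points of $\{z\}\cup R^{-1}(z)$.
The limit set and the Julia set are identified as the same quotient of a shift space.
Besides the circle packing theorem, we use only textbook facts on quasiconformal maps \cite{LV73}, hyperbolic rational maps \cite{CG93,Mil06} and the topology of surfaces.

\subsection*{Notes and references.}
The case of Tischler graphs that are triangulations is due to Lodge, Lyubich, Merenkov and Mukherjee \cite{LLMM23}, who also gave a piecewise affine model for the tetrahedron.
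Critically fixed anti-rational maps were classified independently of \cite{LLM22} by Geyer; see the expanded version with Hlushchanka \cite{GH}.
The general existence proofs in these papers all rest on Thurston's theorem.
The David surgery of \cite{LMMN25} runs in the direction opposite to ours: it starts with the map and produces the group.
Cui and Tan \cite{CT18} remove parabolic points of branched coverings by plumbing, and realize the result through a Thurston-type theorem.

Two devices in our construction are Shishikura's \cite{Shi87}: changing multipliers with a cut-off interpolating polynomial, and straightening a map whose orbits meet the non-conformal region boundedly often.
What appears to be new is their application to the reflections of a packing.
The disks of \S\ref{sec:limit}, the proof of Proposition~\ref{prop:conn} and the Lefschetz count in Lemma~\ref{lem:pairs} follow \cite{LLM22}; compare \cite{GH}, and \cite{Hlu19} for holomorphic maps.
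Uniqueness is proved by the usual pullback argument of Sullivan and Thurston, and the coding in \S\ref{sec:dyn} is a standard technique.

\subsection*{Structure of the paper.}
In \S\ref{sec:packings} we recall the circle packing theorem and prove an extension lemma for polygons with cusps.
The groups are classified in \S\ref{sec:groups}.
In \S\ref{sec:maps} we attach a graph to each map (Proposition~\ref{prop:tischler}), prove existence and uniqueness (Propositions~\ref{prop:exist} and~\ref{prop:unique}), and construct the conjugacy (Proposition~\ref{prop:conj}).

\section{Circle Packings}\label{sec:packings}

A \emph{circle packing} $\cP$ is a finite family of at least three closed round disks $D_v\subset\Chat$ with disjoint interiors and connected union.
Put $C_v=\partial D_v$.
Two disks $D_v,D_w$ have at most one common point $p_{vw}$, and this point lies in no third disk.
Joining the center of each disk to the points of tangency on its boundary gives a connected simple plane graph, the \emph{contact graph} $\Gamma$.

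\begin{theorem}[Circle Packing Theorem {\cite{Koe36}, \cite[Chapter 13]{Thu80}}]\label{thm:cp}
Up to isomorphism of plane graphs, all connected simple plane graphs with at least three vertices occur as contact graphs.
\end{theorem}

Each face of $\Gamma$ contains one component of $O:=\Chat\setminus\bigcup_v D_v$. We call the closure of this component an \emph{interstice}.
If $\Gamma$ is $2$-connected, its faces are bounded by cycles.
Each interstice is then a closed Jordan domain with at least three sides, which lie on distinct circles.

\subsection*{Polygons with cusps.}
A \emph{polygon} is a closed Jordan domain in $\Chat$ bounded by finitely many smooth regular closed arcs, subject to the following condition.
Where two arcs meet, either the interior angle lies in $(0,2\pi)$, or it is zero and the two arcs, directed away from that point, have different curvatures there.
Points of the second kind are \emph{cusps}.
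We allow several cusps to lie at the same point of $\Chat$, and regard them as distinct boundary points.
For example, the end of a Euclidean half-strip is a cusp at $\infty$.

The \emph{speed} of a map along an arc is the norm of its derivative in the spherical metric.
An orientation preserving homeomorphism between the boundaries of two polygons is \emph{admissible} if it is a piecewise diffeomorphism, matches the cusps bijectively, and has speed $1$ on both sides of each cusp.

\begin{lemma}\label{lem:ext}
An admissible map $b:\partial Q\to\partial Q'$ extends to a homeomorphism $Q\to Q'$ that is quasiconformal in the interior.
\end{lemma}

\begin{proof}
Rotate a cusp of $Q$ to $0$, and parametrize its two arcs by arclength as
$z_j(s)=\alpha s+\beta_js^2+O(s^3)$, $j=0,1$.
Since the curvatures differ, $(\beta_0-\beta_1)/\alpha\notin\R$.
In the coordinate $u=\alpha/z$, with $t=1/s$, the arcs become
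\[
u_j(t)=t-\beta_j/\alpha+o(1),\qquad u_j'(t)=1+o(1)\qquad(t\to\infty).
\]
The partial derivatives of $A(t,\tau)=(1-\tau)u_0(t)+\tau u_1(t)$ therefore tend to the $\R$-independent numbers $1$ and $(\beta_0-\beta_1)/\alpha$.
So for large $t_0$, the map $A$ is a bi-Lipschitz parametrization of the end of $Q$ by $[t_0,\infty)\times[0,1]$.

As $b$ is admissible, the curves $b\circ z_0$ and $b\circ z_1$ also have equal derivatives at $s=0$.
They give a parametrization $A'$ of the end of $Q'$ in the same way, and $A'\circ A^{-1}$ is a quasiconformal extension of $b$ to the end of $Q$.

Cut off all these ends.
We are left with two polygons without cusps, hence quasidisks, and a bi-Lipschitz map between their boundaries.
This map extends quasiconformally by the Beurling--Ahlfors theorem.
The extensions fit together because smooth arcs are removable for quasiconformal maps.
\end{proof}

\section{Kissing Reflection Groups}\label{sec:groups}

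The \emph{kissing reflection group} $G=G_\cP$ is generated by the reflections $g_v$ in the circles $C_v$.

\subsection{The limit set and the Nielsen map.}\label{sec:limit}
A word in the vertices of $\Gamma$ is \emph{reduced} if consecutive letters are distinct.
A reduced word $v_0\dots v_n$ defines a \emph{disk of level $n$},
\[
D_{v_0\dots v_n}:=g_{v_0}\cdots g_{v_{n-1}}(D_{v_n}).
\]
Since $g_v$ maps $O$ and every $D_w$ with $w\neq v$ into $D_v$, we have
\begin{equation}\label{eq:nest}
g_{v_0}\cdots g_{v_n}(O)\subset D_{v_0\dots v_n}\subset D_{v_0\dots v_{n-1}}\subset\dots\subset D_{v_0}.
\end{equation}
Thus every nonempty reduced word moves $O$ off itself.
It follows that $G$ is discrete, that it is the free product of the groups $\langle g_v\rangle$, and that its limit set $\Lambda$ is the accumulation set of the orbit of any point of $O$.

\begin{lemma}\label{lem:shrink}
The largest diameter of a disk of level $n$ tends to $0$, and $\Lambda$ consists of the points that lie in a disk of every level.
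\end{lemma}

\begin{proof}
If the first claim failed, K\"onig's lemma would give a nested sequence $D_{v_0\dots v_n}$ converging to a round disk of positive radius.
The reflections in the circles $\partial D_{v_0\dots v_n}$ would be a convergent sequence of distinct elements of $G$, which is impossible.
The second claim follows from the first and \eqref{eq:nest}.
\end{proof}

The point $p_{vw}$ lies in all the disks $D_{vwvw\dots}$, hence in $\Lambda$.
The other points of $C_v$ lie in no disk of level $1$.
Since $\Lambda$ is $G$-invariant, the sets $\Lambda_v:=\Lambda\cap D_v$ therefore satisfy
\begin{equation}\label{eq:markov}
g_v(\Lambda_v)=\bigcup_{w\neq v}\Lambda_w.
\end{equation}
The \emph{Nielsen map} $\cN:\Lambda\to\Lambda$ is defined by $\cN=g_v$ on $\Lambda_v$. It is continuous and fixes each $p_{vw}$.

\begin{prop}\label{prop:conn}
The limit set is connected exactly when $\Gamma$ is $2$-connected.
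\end{prop}

\begin{proof}
Let $U_v^n$ be the union of the disks of level $n$ with first letter $v$.
It contains every $p_{vw}$, and $U_v^{n+1}=g_v\big(\bigcup_{w\neq v}U_w^n\big)$.
If $\Gamma$ is $2$-connected, then all $U_v^n$ are connected by induction.
So $\Lambda$ is the nested intersection of the continua $\bigcup_vU_v^n$.

Otherwise, for some $v$ the remaining vertices split into two nonempty sets with no edge between them.
This splits $\bigcup_{w\neq v}\Lambda_w$ into two disjoint nonempty compact sets $K_1,K_2$ outside the interior of $D_v$.
The sets $K_1\cup g_v(K_1)$ and $K_2\cup g_v(K_2)$ are disjoint, and by \eqref{eq:markov} their union is $\Lambda$.
\end{proof}

\subsection{Quasiconformal conjugacy classes.}\label{sec:qc}

\begin{prop}\label{prop:qc}
Two kissing reflection groups with connected limit sets are quasiconformally conjugate if and only if their contact graphs are isomorphic as plane graphs.
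\end{prop}

\begin{proof}
We mark the objects of the second group with primes.
A conjugacy taking $g_v$ to $g_v'$ maps the fixed circle $C_v$ to $C_v'$.
It maps $D_v$ to $D_v'$, since these are the sides containing no other circle of the packing.
Hence the contact graphs are isomorphic.

Conversely, identify the two plane graphs.
Choose orientation preserving diffeomorphisms $C_v\to C_v'$ that send each $p_{vw}$ to $p'_{vw}$ with speed $1$.
Extending them to all disks and interstices by Lemma~\ref{lem:ext}, we get a $K$-quasiconformal homeomorphism $\Phi_0$ of $\Chat$, for some $K$.
Define
\[
\Phi_{n+1}=\Phi_0\ \text{ on }\overline O,\qquad \Phi_{n+1}=g_v'\circ\Phi_n\circ g_v\ \text{ on }D_v.
\]
The formulas agree on the circles, so each $\Phi_n$ is a $K$-quasiconformal homeomorphism.
By induction, for $k\geq n$ the maps $\Phi_k$ agree outside the disks of level $n$ and send each $D_{v_0\dots v_n}$ to $D'_{v_0\dots v_n}$.
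By Lemma~\ref{lem:shrink} they converge uniformly to a quasiconformal map $\Phi$.
The identity $\Phi=g_v'\circ\Phi\circ g_v$ holds on $D_v$, and hence on $g_v(D_v)$ as well.
\end{proof}

\begin{remark}
The generators matter only for orientation.
The packings $\cP$ and $g_v(\cP)$ generate the same subgroup, and their contact graphs are mirror images.
There is no other ambiguity.
Indeed, the involutions of the free product $G$ are the conjugates of the $g_v$, so their fixed circles are the boundaries of the disks of all levels.
A point off $\Lambda$ and off these circles lies in $g(O)$ for some $g\in G$.
The disks of $g(\cP)$ are then the maximal disks that omit the point and are bounded by such a circle.
So any homeomorphism conjugating $G$ to $G'$ takes $\cP$ to a $G'$-translate of $\cP'$.
For bare subgroups, Theorem~\ref{thm:main} therefore holds once graphs and maps are identified with their mirror images.
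\end{remark}

\section{Critically Fixed Anti-rational Maps}\label{sec:maps}

Let $R$ be a critically fixed anti-rational map of degree $d\geq2$.
Then $R^2$ is a hyperbolic rational map, which gives the following standard facts (see \cite[\S\S9, 18, 19]{Mil06} and \cite[Chapter V]{CG93}).
\begin{itemize}
\item The Fatou set is the union of the basins of the critical points, and the Julia set has zero area.
If a compact set $K$ contains no critical point, the spherical derivative of $R^n$ tends to $\infty$ uniformly on $R^{-n}(K)$.
\item On the immediate basin of a critical point of local degree $m$, the map $R$ is conformally conjugate to $\overline z^m$ on $\D$.
The $m+1$ invariant radii correspond to the \emph{fixed internal rays}, and each of these lands at a repelling fixed point.
\end{itemize}

\subsection{The Tischler graph.}
The fixed internal rays, together with their endpoints, form the \emph{Tischler graph} $T$.

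\begin{lemma}\label{lem:pairs}
If $R$ has $k$ distinct critical points, then it has $d+k-1$ repelling fixed points, and exactly two fixed internal rays land at each.
\end{lemma}

\begin{proof}
Every fixed point is critical or repelling.
Its index is the sign of $1-|\partial R/\partial\overline z|^2$, and the indices add up to $1-d$ by the Lefschetz formula.
This gives the first claim.
At a repelling fixed point $R$ reverses cyclic order, so at most two invariant rays land there.
By the Riemann--Hurwitz formula there are $\sum(m+1)=2(d+k-1)$ fixed internal rays, which gives the second claim.
\end{proof}

We view $T$ as a plane graph whose vertices are the $k$ critical points. Each of its $d+k-1$ edges consists of two rays.
It contains all fixed points, and $R$ maps each edge homeomorphically onto itself, preserving its direction.

\begin{prop}\label{prop:tischler}
The graph $T$ is connected and has $d+1$ faces.
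Each face $F$ is a Jordan domain, and $R:\overline F\to\Chat\setminus F$ is a homeomorphism.
The dual graph $\Gamma(R)$ is simple and $2$-connected.
\end{prop}

\begin{proof}
For $z\notin T$, the set $S(z)=\{z\}\cup R^{-1}(z)$ consists of $d+1$ points off $T$.
When $z$ crosses an edge, exactly one of its preimages crosses $T$, because $R|_T$ is a bijection of $T$.
That preimage crosses the same edge in the opposite direction, because $R$ reverses orientation and so exchanges the two sides of the edge.
Hence the number of points of $S(z)$ in a given face does not depend on $z$.
It is positive, since we may take $z$ in that face.
On the other hand, if $T$ has $c$ components, Euler's formula shows that it has $d+c$ faces.
Therefore $c=1$, and every face contains exactly one point of $S(z)$.

Thus a point $z\notin T$ has no preimage in the face $F$ if $z\in F$, and exactly one otherwise.
As $R$ is open and $R(\partial F)=\partial F$, it follows that $R$ maps $F$ bijectively onto $\Chat\setminus\overline F$, and $\overline F$ homeomorphically onto $\Chat\setminus F$.
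In particular $\Chat\setminus\overline F$ is connected, so deleting a vertex does not disconnect $\Gamma(R)$.
No edge has $F$ on both sides, since $R$ exchanges the sides. So $\Gamma(R)$ has no loops.

The set $\partial F$ separates the sphere, so it contains a cycle of $T$.
The side of this cycle that does not contain $F$ lies in the connected set $\Chat\setminus\overline F$, and hence equals it.
The other side is $F$, because an edge inside it would have $F$ on both sides.
Thus $F$ is a Jordan domain.

Finally, write $\Psi_F:\Chat\setminus F\to\overline F$ for the inverse of $R$.
Suppose that two faces $F,F'$ share an edge, and let $p$ be the repelling fixed point on it.
The map $\Psi_F\circ\Psi_{F'}$ is a holomorphic self-map of $F$, and near $p$ it is the contracting branch of $R^{-2}$ fixing $p$.
Its iterates converge to $p$ on an open subset of $F$, and hence on all of $F$ by Vitali's theorem.
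So $F$ and $F'$ determine $p$, and $\Gamma(R)$ has no multiple edges.
\end{proof}

\subsection{Constructing the map from a circle packing.}

\begin{prop}\label{prop:exist}
Every $2$-connected simple plane graph $\Gamma$ with $d+1$ vertices is isomorphic to $\Gamma(R)$ for some critically fixed anti-rational map $R$ of degree $d$.
\end{prop}

Fix a circle packing with contact graph $\Gamma$.
We prove the proposition after describing the map on the disks and on the interstices.

\subsection*{Perturbing the reflections.}
Let $Y_v$ be the union of the disks $D_w$, $w\neq v$, and of the interstices with no side on $C_v$.
It meets $C_v$ only at points of tangency.

\begin{lemma}\label{lem:perturb}
For every $\kappa<1$ close enough to $1$, there is an orientation reversing diffeomorphism $\psi_v$ of $\Chat$ that exchanges the two sides of $C_v$, is anti-conformal near $Y_v$, and maps each arc of $C_v$ between consecutive points of tangency onto itself, fixing its endpoints with speed $\kappa$.
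\end{lemma}

\begin{proof}
Choose a M\"obius coordinate in which $C_v=\R\cup\{\infty\}$ and $\infty$ is not a point of tangency.
Then $Y_v$ is a compact subset of $\C$.
Let $\xi$ be a real polynomial with $\xi(p)=0$ and $\xi'(p)=1$ at each point of tangency $p\in\R$.
Let $\eta:\C\to\R$ be smooth, compactly supported and equal to $1$ near $Y_v$.
For $\kappa$ close to $1$, the map
\[
h(z)=z-(1-\kappa)\,\eta(z)\,\xi(z)
\]
is a diffeomorphism of $\Chat$ which preserves $\R$ and is increasing on it.
It is conformal near $Y_v$, with $h(p)=p$ and $h'(p)=\kappa$.
Take $\psi_v(z)=\overline{h(z)}$.
\end{proof}

We fix one $\kappa$ that works for all $v$.

\subsection*{A model for the interstices.}
Let $m\geq2$, $\delta=1/(m+1)$ and $\theta_j=2\pi j/(m+1)$. Let $\ell_j$ be the ray from $0$ with argument $\theta_j$.
Define $W$ to be the union of $\overline\D$ and the $m+1$ disjoint \emph{arms}
\[
\{z:|z|\geq1,\ \operatorname{dist}(z,\ell_j)\leq\sin\delta\}.
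\]
With a point at infinity added to each arm, $W$ is a polygon with $m+1$ cusps.
Let $W_j$ and $a_j$ be the closed parts of $W$ and $\partial W$ between $\ell_j$ and $\ell_{j+1}$ (see Figure~\ref{fig:model}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.55]
\fill[black!10] (0,0)--(0:2.6)--(7.2:2.62)--(19.1:1) arc (19.1:100.9:1)--(112.8:2.62)--(120:2.6)--cycle;
\fill[black!30] (0,0)--(120:2.6)--(124:2.606)--(139.1:0.55) arc (139.1:340.9:0.55)--(356:2.606)--(0:2.6)--cycle;
\draw (124:2.606)--(139.1:0.55) arc (139.1:340.9:0.55)--(356:2.606);
\foreach \a in {0,120,240}{
\draw[thick,rotate=\a] (7.2:2.62)--(19.1:1) arc (19.1:100.9:1)--(112.8:2.62);}
\draw[dashed] (0:2.6)--(0,0)--(120:2.6);
\fill (0,0) circle (0.025);
\node at (60:0.55) {$W_0$};
\node at (60:1.2) {$a_0$};
\node at (180:1.2) {$a_1$};
\node at (300:1.2) {$a_2$};
\node at (-0.03,-0.24) {\small $M(W_0)$};
\node at (240:1.3) {$E_0$};
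\node at (0:2.8) {$\ell_0$};
\node at (120:2.8) {$\ell_1$};
\end{tikzpicture}
\caption{The polygon $W$ for $m=2$, divided into $W_0$, $M(W_0)$ and $E_0$.}
\label{fig:model}
\end{figure}

Let $\beta:\R\to\R$ be the increasing homeomorphism that satisfies $\beta(\theta_j)=m\theta_j$, has slope $1$ within distance $\delta$ of each $\theta_j$, and is affine on the remaining intervals.
Define $M$ on $W$ by
\[
M(re^{i\theta})=
\begin{cases}
\kappa r^m\exp(-im\theta), & r\leq\frac12,\\[2pt]
\kappa r^m\exp\big(-i\,[(2-2r)m\theta+(2r-1)\beta(\theta)]\big), & \frac12\leq r\leq1,\\[2pt]
\kappa r\exp(-i\beta(\theta)), & r\geq1.
\end{cases}
\]
Thus $M(z)=\kappa\overline z^m$ for $|z|\leq\frac12$, and on the $j$-th arm $M$ is $\kappa$ times the reflection in $\ell_j$.
The following properties can be read off from the formula.
\begin{enumerate}
\item[(M1)] We have $M(W)\subset W$ and $|M(z)|\leq\kappa|z|$. The map $M$ has bounded dilatation, and is anti-holomorphic outside the annulus $\frac12\leq|z|\leq1$. Its only branch point is $0$.
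\item[(M2)] $M$ maps each $\ell_j$ homeomorphically onto itself, and fixes each cusp with speed $1/\kappa$.
\item[(M3)] $M$ maps $W_j$ injectively into $\bigcup_{i\neq j}W_i$. The closure $E_j$ of the rest of this union is a polygon with $m+1$ cusps, bounded by $M(a_j)$ and the sides $a_i$, $i\neq j$.
\end{enumerate}
For (M3), note that $M(a_j)$ consists of an arc of the circle $|z|=\kappa$ and two half-lines at distance $\kappa\sin\delta$ from $\ell_j$ and $\ell_{j+1}$. These half-lines are parallel to the edges of their arms and lie strictly inside them.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
\emph{Gluing.}
Let $\Pi$ be an interstice, with sides $s_0,\dots,s_m$ in positive cyclic order.
By Lemma~\ref{lem:ext}, there is a quasiconformal map $\chi:\Pi\to W$ which is admissible on the boundary and sends $s_j$ to $a_j$.
If $s_j\subset C_v$, consider the map $\partial\Pi\to\partial E_j$ given by
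\[
M\circ\chi\circ\psi_v\ \text{ on }s_j,\qquad \chi\ \text{ on the other sides}.
\]
Its speed at the ends of $s_j$ is $\kappa^{-1}\cdot1\cdot\kappa=1$, so it is admissible.
It therefore extends to a quasiconformal map $\chi_j:\Pi\to E_j$.
Make these choices for every interstice, and set
\[
f=
\begin{cases}
\chi^{-1}\circ M\circ\chi & \text{on }\Pi,\\
\chi^{-1}\circ\chi_j\circ\psi_v^{-1} & \text{on }\psi_v(\Pi),\text{ if the side $s_j$ of $\Pi$ lies on }C_v,\\
\psi_v^{-1} & \text{on }\psi_v(Y_v).
\end{cases}
\]
For each $v$, the sets in the last two lines tile $D_v$.
By the choice of $\chi_j$, the second formula agrees with the first on $s_j=\psi_v(s_j)$, and with the third on the other sides of $\psi_v(\Pi)$.
So $f$ is a continuous self-map of $\Chat$.

The arcs $\chi^{-1}(\ell_j)$ join the \emph{centers} $\chi^{-1}(0)$ to the points of tangency, and form a plane graph $T_0$ dual to $\Gamma$.
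The closure of its face $F_v$ is the union of $D_v$ and the adjacent sets $\chi^{-1}(W_j)$.
The three formulas map the pieces of $\overline{F_v}$ homeomorphically onto the sets $\chi^{-1}(M(W_j))$, $\chi^{-1}(E_j)$ and $Y_v$, which tile $\Chat\setminus F_v$ by (M3).
Hence $f:\overline{F_v}\to\Chat\setminus F_v$ is an orientation reversing homeomorphism.
Since $f$ preserves each edge of $T_0$ and exchanges its two sides, it is a local homeomorphism except at the centers.
So $f$ is a branched covering of degree $d$ whose branch points are the centers, and these are fixed.
Off finitely many smooth arcs, the complex conjugate of $f$ is quasiregular by construction. As these arcs are removable, it is quasiregular on $\Chat$.

\emph{Straightening.}
Let $\sigma_0$ be the conformal structure (field of ellipses) that is standard on the disks, and is the pullback of the standard one by $\chi$ on each interstice.
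Let $Z$ be the union of all the sets $\psi_v(\Pi)$ and $\chi^{-1}\{\frac12\leq|z|\leq1\}$, over all vertices and interstices.
Then $f^*\sigma_0=\sigma_0$ almost everywhere outside $Z$.

An orbit that enters the interior of $\psi_v(\Pi)$ stays in the interior of $\Pi$ from the next step on.
By (M1), it then visits the annulus at most $N$ times, where $\kappa^N<\frac12$.
Thus almost every orbit visits $Z$ at most $N+1$ times.
The structures $(f^n)^*\sigma_0$ therefore have uniformly bounded dilatation, and at almost every point they are eventually constant in $n$.
Their limit $\sigma$ is $f$-invariant.
By the measurable Riemann mapping theorem, some quasiconformal map $\phi$ takes $\sigma$ to the standard structure.
Then
\[
R:=\phi\circ f\circ\phi^{-1}
\]
is a critically fixed anti-rational map of degree $d$.

\emph{The graph.}
Near each center $\sigma=\sigma_0$, so $\phi\circ\chi^{-1}$ is a conformal conjugacy from $\kappa\overline z^m$ to $R$ near $0$.
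Hence the $m+1$ arcs $\phi(\chi^{-1}(\ell_j))$ begin along the $m+1$ fixed internal rays.
Each arc, like the corresponding ray, is recovered from its initial segment by lifting repeatedly under $R$. So the two coincide.
The Tischler graph of $R$ is thus $\phi(T_0)$, and $\Gamma(R)$ is isomorphic to $\Gamma$.
\end{proof}

\subsection{Uniqueness of the map.}

\begin{prop}\label{prop:unique}
Two critically fixed anti-rational maps $R$ and $R'$ are M\"obius conjugate if and only if $\Gamma(R)$ and $\Gamma(R')$ are isomorphic as plane graphs.
\end{prop}

\begin{proof}
A M\"obius conjugacy takes $T$ to $T'$, which proves one direction.
Conversely, an isomorphism of the duals gives an isomorphism of plane graphs $T\to T'$.
Corresponding critical points have the same valence, and so the same local degree $m$.
Since $\overline z^m$ commutes with the rotation of order $m+1$, we can choose conformal conjugacies between corresponding immediate basins that match the fixed rays as the isomorphism does.

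Let $B$ be the union, over the immediate basins, of the closed disks corresponding to $|z|\leq\frac12$, and define $B'$ likewise.
We obtain a conjugacy $T\cup B\to T'\cup B'$.
The complementary components are Jordan domains, so it extends to a homeomorphism $h_0$ of $\Chat$ taking each face $F$ to the corresponding face $F'$.
Put $h_1=\Psi_{F'}\circ h_0\circ R$ on $\overline F$.
Then $h_1$ is a homeomorphism, $R'\circ h_1=h_0\circ R$, and $h_1=h_0$ on $T\cup B$.
By the Alexander trick, $h_0$ and $h_1$ are isotopic relative to $B$.

Choose a quasiconformal map $\phi_0$ isotopic to $h_0$ relative to $B$.
The set $B$ contains the critical values and satisfies $R(B)\subset B$.
Lifting isotopies, we get homeomorphisms $\phi_n$ such that $R'\circ\phi_{n+1}=\phi_n\circ R$ and $\phi_{n+1}$ is isotopic to $\phi_n$ relative to $R^{-n}(B)$.
All $\phi_n$ have the same maximal dilatation, and $\phi_n$ is conformal in the interior of $R^{-n}(B)$.
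These sets exhaust the Fatou set, which has full measure.
So the $\phi_n$ converge to a quasiconformal conjugacy that is conformal almost everywhere, that is, to a M\"obius map.
\end{proof}

\subsection{The conjugacy between limit and Julia sets.}\label{sec:dyn}

\begin{prop}\label{prop:conj}
If the contact graph of $G$ is isomorphic to $\Gamma(R)$, then $\cN:\Lambda\to\Lambda$ is topologically conjugate to $R:\cJ(R)\to\cJ(R)$.
\end{prop}

We show that the graph determines both systems.
A \emph{$\Gamma$-system} is a continuous self-map $f$ of a compact metric space $X$, with a cover by nonempty compact sets $X_v$ indexed by the vertices of $\Gamma$, such that:
\begin{enumerate}
\item[(i)] for $v\neq w$, the set $X_v\cap X_w$ is empty unless $vw$ is an edge, in which case it is a single point, fixed by $f$ and lying in no other piece;
\item[(ii)] $f$ maps $X_v$ bijectively onto $\bigcup_{w\neq v}X_w$;
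\item[(iii)] for each infinite reduced word $v_0v_1\dots$, at most one point $x$ satisfies $f^n(x)\in X_{v_n}$ for all $n$.
\end{enumerate}

\begin{lemma}\label{lem:code}
Any two $\Gamma$-systems are conjugate by a homeomorphism that respects the pieces.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact space of infinite reduced words.
By (ii) and compactness, the point $x$ in (iii) always exists.
This defines a map $\pi:\Sigma\to X$ that semiconjugates the shift to $f$.
It is onto by (ii), and continuous because its graph is closed.

Suppose that two words first differ in position $n$, where they have the letters $v$ and $w$.
By the injectivity in (ii), they have the same image under $\pi$ if and only if their tails from position $n$ do.
By (i), this happens if and only if $vw$ is an edge and the tails are $vwvw\dots$ and $wvwv\dots$.
So $(X,f)$ is the quotient of the shift by a relation that depends only on $\Gamma$.
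\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
The map $\cN$ with the pieces $\Lambda_v$ is a $\Gamma$-system, by \eqref{eq:markov} and Lemma~\ref{lem:shrink}.

For $R$, let $F_v$ be the faces of $T$ and put $X_v=\cJ(R)\cap\overline{F_v}$.
The Julia set meets $T$ in one fixed point on each edge, so (i) and (ii) follow from Proposition~\ref{prop:tischler}.
For (iii), let $B$ be as in the proof of Proposition~\ref{prop:unique}, and let $K_v$ be the closure of $F_v\setminus B$.
This closed Jordan domain contains $X_v$, and has a simply connected neighborhood $U_v$ whose closure contains no critical point.
A point following the word $v_0\dots v_n$ lies in
\[
\Psi_{F_{v_0}}\circ\dots\circ\Psi_{F_{v_{n-1}}}(K_{v_n}).
\]
The composition is a continuous branch of $R^{-n}$ on $K_{v_n}$, so it extends to $U_{v_n}$.
By hyperbolicity its derivative there tends to $0$ uniformly, and hence so does the diameter of the displayed set.
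This proves (iii), and Lemma~\ref{lem:code} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cp} and Propositions~\ref{prop:conn} and~\ref{prop:qc}, the contact graph gives a bijection from the second set onto the first.
By Propositions~\ref{prop:tischler}, \ref{prop:exist} and~\ref{prop:unique}, the assignment $R\mapsto\Gamma(R)$ gives a bijection from the third set onto the first.
The last assertion is Proposition~\ref{prop:conj}.
\end{proof}

\end{document}
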